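\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}
\newcommand{\myIm}{\operatorname{Im}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sn}{\operatorname{sn}}

\begin{document}

\title[Sampling of reflectionless potentials]{A sampling theorem for reflectionless Schr\"odinger potentials and multi-soliton solutions of the KdV equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a generalized reflectionless potential bounded by $M$, in particular a KdV profile with any number of solitons, is uniquely and stably determined by its values on any set with gaps at most $h<\pi/\sqrt{6M}$, and we give a geometrically convergent reconstruction. Uniqueness fails beyond the Nyquist value $\pi/\sqrt{4M}$, which is the exact threshold for potentials close to the constant $-M$.
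\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to establish an analogue of the Whittaker--Kotelnikov--Shannon sampling theorem for the scattering transform of Schr\"odinger operators
\[
	T_q:=-\frac{d^2}{dx^2}+q(x)
\]
on the line.

The classical theorem~\cite{Sha} says that a function with spectrum in $[-\Omega,\Omega]$ is determined by its values on the lattice $h\bZ$ if $h$ is below the Nyquist value $\pi/\Omega$. Beurling~\cite{Beu} extended it to irregular sets of density greater than $\Omega/\pi$, and Gr\"ochenig~\cite{Gro} obtained explicit bounds in terms of the maximal gap.

Since the 1970s the scattering transform has been regarded as a nonlinear Fourier transform~\cite{AKNS}, the reflection coefficient $r(k)$ being proportional to $\widehat q(2k)/k$ to first order in~$q$. It is therefore natural to call $q$ \emph{nonlinearly band-limited} if $r(k)=0$ for $|k|>b$. In that case $q-b^2$ reflects no waves of positive energy. Rapidly decaying potentials without reflection were found by Kay and Moses~\cite{KM}; they are given by
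\begin{equation}\label{eq:KM}
	q(x)=-2\frac{d^2}{dx^2}\log\det\Bigl(\delta_{jl}+\frac{a_ja_l\,e^{-(\varkappa_j+\varkappa_l)x}}{\varkappa_j+\varkappa_l}\Bigr)_{j,l=1}^N
\end{equation}
with $\varkappa_1>\dots>\varkappa_N>0$ and $a_j>0$, and they are the profiles of the $N$-soliton solutions of the Korteweg--de Vries (KdV) equation~\cite{GGKM}. Lundina~\cite{Lun} and Marchenko~\cite{Mar} studied the class $\cB$ of their locally uniform limits with $\varkappa_1$ bounded; see also~\cite{GKZ,Kot,HMR}. Up to additive constants, $\cB$ contains the nonlinearly band-limited and the finite-gap potentials. It is thus the nonlinear counterpart of the bounded functions of exponential type.

The linear sampling theory does not apply to this class. The set $\cB$ is not a linear space, and already a single soliton has complex poles and hence is not band-limited. The same obstacle is pointed out in the literature on the Zakharov--Shabat system~\cite{Vai}, where multi-solitons and nonlinearly band-limited signals are computed approximately on a grid~\cite{Vai,WP}. To our knowledge, it has remained open whether samples taken at a fixed finite rate determine the elements of $\cB$ of a given size.

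The closest results we know concern periodic potentials. Djakov and Mityagin~\cite{DM} and P\"oschel~\cite{Pos} used the low Fourier coefficients, together with data attached to the high spectral gaps, as coordinates on a ball of potentials. In particular, finitely many Fourier coefficients determine a finite-gap potential in such a ball. That method is perturbative, and its cut-off frequency depends on the period.

We answer the question in the affirmative. Theorem~\ref{thm:sampling} shows that potentials $q\in\cB$ with $|q|\le M$ are determined, with Lipschitz stability, by their values on any set whose gaps do not exceed a number $h$ with
\begin{equation}\label{eq:rate}
	6Mh^2<\pi^2.
\end{equation}
No decay or periodicity is assumed, and nothing depends on the number of solitons. Theorem~\ref{thm:reconstruction} recovers $q$ from the samples by an iteration that converges uniformly at a geometric rate. We also show that finitely many samples suffice under a decaying majorant and that the frequencies up to any $\Omega>\sqrt{6M}$ determine~$q$.

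All this rests on a Bernstein inequality for the \emph{difference} of two potentials in $\cB$,
\begin{equation}\label{eq:Bernstein}
	\int_\bR(q_1'-q_2')^2\,dx\le3\int_\bR|q_1+q_2|\,(q_1-q_2)^2\,dx,
\end{equation}
and on its localized version (Theorem~\ref{thm:Bernstein}). By a trace formula, $-q''+3q^2$ is the diagonal of a non-increasing function of $T_q$, and such a diagonal is a monotone function of $q$ by Klein's trace inequality. The passage from a Bernstein inequality to sampling via Wirtinger's inequality is that of~\cite{Gro}; a similar mechanism underlies the determining nodes of dissipative equations~\cite{FT,CoT}.

The rate~\eqref{eq:rate} is optimal up to the factor $\sqrt{3/2}<1.23$, since uniqueness on $h\bZ$ fails when $4Mh^2>\pi^2$. Near the constant potential $-M$ we close this gap and prove the full analogue of Beurling's theorem. Away from the constants Beurling's density criterion turns out to be false. We do not know whether the number $6$ in~\eqref{eq:rate} can be replaced by~$4$.

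The paper is organized as follows. Section~\ref{sec:pre} collects the necessary facts on reflectionless potentials and local spectral densities. The Bernstein inequality is proved in Section~\ref{sec:Bernstein}. Uniqueness and reconstruction are treated in Sections~\ref{sec:uniq} and~\ref{sec:rec}, and Section~\ref{sec:Nyquist} compares our rate with the Nyquist rate. The appendix contains the resolvent estimates and an elementary integral.

\section{Preliminaries}\label{sec:pre}

All potentials are real-valued and bounded. We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and scalar product of $L_2(\bR)$, and set $\widehat f(\xi)=\int e^{-i\xi x}f(x)\,dx$ and $t_+=\max\{t,0\}$. An integral operator and its kernel are denoted by the same letter.

\subsection{Classical and generalized reflectionless potentials}

We call the potentials~\eqref{eq:KM} \emph{classical}. For such a $q$, the operator $T_q$ has eigenvalues $-\varkappa_j^2$ with real normalized eigenfunctions $\psi_j$, and the following holds~\cite{KM,GGKM,DT,Mar}:
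\begin{itemize}
\item[(a)] $q$ and $\psi_j$ are Schwartz functions, $-2\varkappa_1^2\le q\le0$, and
\begin{equation}\label{eq:trace1}
	q=-4\sum_{j=1}^N\varkappa_j\psi_j^2;
\end{equation}
\item[(b)] the solution of $-y''+qy=k^2y$ asymptotic to $e^{ikx}$ at $+\infty$ is
\[
	e(x,k)=e^{ikx}P(x,k)\prod_{j=1}^N(k+i\varkappa_j)^{-1},
\]
where $P$ is a monic polynomial in $k$ of degree $N$ with coefficients bounded in~$x$.
\end{itemize}

Let $B(-\mu^2)$ be the set of classical potentials with $\varkappa_1\le\mu$, and let $\overline{B(-\mu^2)}$ be its closure under locally uniform convergence. We set
\[
	\cB:=\bigcup_{\mu>0}\overline{B(-\mu^2)},\qquad \cB_M:=\{q\in\cB\mid\|q\|_\infty\le M\}.
\]
By (a), all potentials in $\cB$ are non-positive and $\overline{B(-\mu^2)}\subset\cB_{2\mu^2}$. The next description is needed only to recognize members of~$\cB$.

\begin{proposition}[\cite{Mar}; see also \cite{Kot,HMR}]\label{pro:Marchenko}
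A potential $q$ belongs to $\overline{B(-\mu^2)}$ if and only if $T_q\ge-\mu^2$ and the half-line Weyl--Titchmarsh functions satisfy $m_+(\lambda+i0)=-\overline{m_-(\lambda+i0)}$ for a.e.\ $\lambda>0$.
\end{proposition}

For an integrable potential, this relation at $\lambda=k^2$ means that $r(k)=0$. For a periodic potential it holds a.e.\ on the spectrum, so that a periodic $q$ belongs to $\cB$ whenever the spectrum of $T_q$ contains $[0,\infty)$.

\subsection{Local spectral densities}

Let $G_q(x,y;z)$ be the kernel of $(T_q-z)^{-1}$. For every $x$ there is a non-negative measure $\sigma_x$ on the spectrum of $T_q$ such that
\[
	G_q(x,x;z)=\int\frac{d\sigma_x(\lambda)}{\lambda-z}.
\]
For a continuous function $\Phi$ vanishing near $+\infty$, we put
\[
	\rho_\Phi(x;q):=\int\Phi(\lambda)\,d\sigma_x(\lambda);
\]
this is the diagonal of the kernel of $\Phi(T_q)$. The following lemma is proved in the appendix.

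\begin{lemma}\label{lem:K}
Assume that $A>0$ and that $\Phi\in C^\infty(\bR)$ is non-increasing and vanishes near $+\infty$. For potentials $q_1,q_2$ bounded by $A$, the functions $\rho_\Phi(\cdot;q_j)$ are bounded and continuous, and there is a real symmetric kernel $K=K_{q_1,q_2}$ with the following properties:
\begin{itemize}
\item[(i)] $\rho_\Phi(\cdot;q_1)-\rho_\Phi(\cdot;q_2)=-K(q_1-q_2)$;
\item[(ii)] with $C=C(A,\Phi)$ and for any potentials $p_1,p_2$ bounded by $A$,
\begin{align*}
	|K_{q_1,q_2}(x,y)|&\le C(1+|x-y|)^{-4},\\
	|K_{q_1,q_2}(x,y)-K_{p_1,p_2}(x,y)|&\le C(1+|x-y|)^{-4}\max_j\|q_j-p_j\|_\infty;
\end{align*}
\item[(iii)] $K$ is a non-negative operator in $L_2(\bR)$;
\item[(iv)] if $q_1=q_2\equiv-M$, then $K$ is the Fourier multiplier with symbol
\[
	\frac1{2\pi\xi}\,\mathrm{p.v.}\!\int_\bR\frac{\Phi(k^2-M)}{\xi/2-k}\,dk,\qquad\xi\ne0.
\]
\end{itemize}
\end{lemma}

\subsection{Slowly varying weights}

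To handle potentials without decay, we use the weights
\[
	w(x)=w_{\eta,a}(x):=\bigl(1+\eta^2(x-a)^2\bigr)^{-1/2},\qquad\eta>0,\quad a\in\bR.
\]
The function $1/w$ is at least $1$ and has Lipschitz constant $\eta$. Hence
\begin{equation}\label{eq:w}
	|w'|\le\eta w,\qquad\Bigl|\frac{w(x)}{w(y)}-1\Bigr|\le\eta|x-y|;
\end{equation}
also, $\|w\|^2=\pi/\eta$. If $|K(x,y)|\le C(1+|x-y|)^{-4}$, then~\eqref{eq:w} and Young's inequality give
\begin{equation}\label{eq:commutator}
	\|wKf-K(wf)\|\le C\eta\|wf\|,\qquad f\in L_\infty(\bR).
\end{equation}

\section{Differences of reflectionless potentials: Bernstein inequality}\label{sec:Bernstein}

\subsection{Trace formula with a smooth cut-off}

Let $q$ be classical. The squared eigenfunctions satisfy
\[
	(\psi_j^2)'''=4(q+\varkappa_j^2)(\psi_j^2)'+2q'\psi_j^2.
\]
We multiply by $-4\varkappa_j$, sum over $j$, use~\eqref{eq:trace1}, and integrate once. This gives the known formula
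\begin{equation}\label{eq:trace2}
	16\sum_{j=1}^N\varkappa_j^3\psi_j^2=-q''+3q^2.
\end{equation}
Its left-hand side is $\rho_\Phi(\cdot;q)$ for $\Phi(\lambda)=16(-\lambda)_+^{3/2}$.

This function is not smooth, and we regularize it by moving its edge into the continuous spectrum. For each $\eps>0$, fix a non-negative $\chi\in C_0^\infty(0,\eps)$ with $\int\chi=1$ and set
\[
	\Phi_\eps(\lambda):=16\int(c-\lambda)_+^{3/2}\chi(c)\,dc,\qquad c_n:=\int c^n\chi(c)\,dc.
\]
Then $0<c_1<\eps$, and $\Phi_\eps$ satisfies the assumptions of Lemma~\ref{lem:K}. We write $\rho_\eps$ for $\rho_{\Phi_\eps}$.

\begin{lemma}\label{lem:trace}
Every $q\in\cB$ has two bounded continuous derivatives, and
\begin{equation}\label{eq:trace}
	\rho_\eps(\cdot;q)=-q''+3q^2-6c_1q+3c_2.
\end{equation}
\end{lemma}

\begin{proof}
Assume first that $q$ is classical. For $\myIm k>0$, $k\ne i\varkappa_j$, the solutions $e(\cdot,\pm k)$ decay at $\pm\infty$ and have Wronskian $2ik$. Therefore,
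\[
	G_q(x,x;k^2)=\frac i{2k}\,e(x,k)e(x,-k).
\]
By (b), the product $e(x,k)e(x,-k)$ is a rational function of $k^2$ that tends to $1$ at infinity and has at most simple poles at the points $-\varkappa_j^2$. Comparing residues with those of the resolvent, we find that
\[
	G_q(x,x;k^2)=\frac i{2k}\Bigl(1-\sum_{j=1}^N\frac{2\varkappa_j\psi_j^2(x)}{k^2+\varkappa_j^2}\Bigr).
\]
The Stieltjes inversion formula now yields
\[
	\rho_\Phi(\cdot;q)=\sum_{j=1}^N\Phi(-\varkappa_j^2)\psi_j^2
	+\frac1{2\pi}\int_\bR\Phi(k^2)\Bigl(1-\sum_{j=1}^N\frac{2\varkappa_j\psi_j^2}{k^2+\varkappa_j^2}\Bigr)dk.
\]
Take $\Phi(\lambda)=16(c-\lambda)_+^{3/2}$ with $c>0$. By~\eqref{eq:int2}, \eqref{eq:trace1} and~\eqref{eq:trace2}, the right-hand side equals
\[
	3c^2+16\sum_{j=1}^N\bigl(\varkappa_j^3+\tfrac32c\varkappa_j\bigr)\psi_j^2=-q''+3q^2-6cq+3c^2.
\]
Integration against $\chi(c)\,dc$ gives~\eqref{eq:trace}.

A general $q\in\cB$ is the locally uniform limit of a uniformly bounded sequence of classical potentials $q_n$. By Lemma~\ref{lem:K}(i),(ii), the functions $\rho_\eps(\cdot;q_n)$ converge locally uniformly to $\rho_\eps(\cdot;q)$. By~\eqref{eq:trace}, the functions $q_n''$ then converge locally uniformly as well. Thus $q\in C^2(\bR)$ and~\eqref{eq:trace} holds. It shows that $q''$ is bounded, and hence so is $q'$.
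\end{proof}

\subsection{The inequality and its localized form}

\begin{theorem}\label{thm:Bernstein}
Assume that $q_1,q_2\in\cB_M$ and set $f:=q_1-q_2$.
\begin{itemize}
\item[(i)] For every $\delta>0$ there is $\eta_0=\eta_0(M,\delta)>0$ such that, for all $\eta\le\eta_0$ and $a\in\bR$, the function $u:=w_{\eta,a}f$ belongs to $H^1(\bR)$ and
\begin{equation}\label{eq:local}
	\|u'\|^2\le\int_\bR\bigl(3|q_1+q_2|+\delta\bigr)u^2\,dx\le(6M+\delta)\|u\|^2.
\end{equation}
\item[(ii)] If $f\in L_2(\bR)$, then $f\in H^1(\bR)$ and~\eqref{eq:Bernstein} holds.
\end{itemize}
\end{theorem}

\begin{proof}
For any $\eps>0$, we subtract the identities~\eqref{eq:trace} for $q_1$ and $q_2$ and use Lemma~\ref{lem:K}(i). This gives the linear equation
\begin{equation}\label{eq:difference}
	-f''+3(q_1+q_2)f-6c_1f+Kf=0,\qquad K=K_{q_1,q_2}.
\end{equation}
Take $\eps:=\delta/12$. Since $f$, $f'$ and $f''$ are bounded, we have $u\in H^1(\bR)$, and integration by parts shows that
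\[
	-\int_\bR f''w^2f\,dx=\|u'\|^2-\|w'f\|^2\ge\|u'\|^2-\eta^2\|u\|^2.
\]
By~\eqref{eq:commutator} and the positivity of $K$,
\[
	\langle wKf,u\rangle\ge\langle Ku,u\rangle-C\eta\|u\|^2\ge-C\eta\|u\|^2,
\]
where $C$ depends only on $M$ and $\delta$. We multiply~\eqref{eq:difference} by $w^2f$, integrate, and recall that $q_j\le0$. The result is
\[
	\|u'\|^2\le\int_\bR\bigl(3|q_1+q_2|+6\eps+\eta^2+C\eta\bigr)u^2\,dx.
\]
Thus (i) holds once $\eta_0^2+C\eta_0\le\delta/2$.

To obtain (ii), take $a=0$ and let $\eta\to0$. Then $|u|\le|f|$ and $u'\to f'$ pointwise, so that Fatou's lemma applies. It remains to let $\delta\to0$.
\end{proof}

\section{Reflectionless potentials: uniqueness from samples}\label{sec:uniq}

\subsection{Sampling theorem}

By a \emph{sampling sequence} we mean a strictly increasing sequence $X=(x_n)_{n\in\bZ}$ with $x_n\to\pm\infty$ as $n\to\pm\infty$ and with finite maximal gap $h:=\sup_n(x_{n+1}-x_n)$. We set
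\[
	\omega_n:=\tfrac12(x_{n+1}-x_{n-1}),\qquad\|f\|_X^2:=\sum_{n\in\bZ}\omega_n|f(x_n)|^2.
\]

\begin{theorem}\label{thm:sampling}
Assume that $X$ is a sampling sequence with $\theta:=h\sqrt{6M}/\pi<1$. Then there is $C=C(M,h)$ such that
\begin{equation}\label{eq:sup}
	\|q_1-q_2\|_\infty\le C\sup_{n\in\bZ}|q_1(x_n)-q_2(x_n)|
\end{equation}
for all $q_1,q_2\in\cB_M$. In particular, a potential in $\cB_M$ is uniquely determined by its values on $X$. Moreover, with infinite values allowed,
\begin{equation}\label{eq:frame}
	(1-\theta)\|q_1-q_2\|\le\|q_1-q_2\|_X\le(1+\theta)\|q_1-q_2\|.
\end{equation}
\end{theorem}

\begin{proof}
Let $J_n\ni x_n$ be the interval between the midpoints of the two gaps adjacent to $x_n$. It has length $\omega_n$, and $x_n$ divides it into two parts of length at most $h/2$. If $v(0)=0$, then Wirtinger's inequality reads $\int_0^l|v|^2\le(2l/\pi)^2\int_0^l|v'|^2$. Hence the step function equal to $u(x_n)$ on $J_n$ lies within $(h/\pi)\|u'\|$ of $u$ in $L_2(\bR)$, and
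\begin{equation}\label{eq:Wirtinger}
	\bigl|\,\|u\|-\|u\|_X\bigr|\le\frac h\pi\|u'\|,\qquad u\in H^1(\bR).
\end{equation}

Set $f:=q_1-q_2$ and take $\delta>0$ such that $\theta_\delta:=h\sqrt{6M+\delta}/\pi<1$. For $u=w_{\eta,a}f$ with $\eta\le\eta_0$, inequalities~\eqref{eq:local} and~\eqref{eq:Wirtinger} give
\begin{equation}\label{eq:weighted-frame}
	(1-\theta_\delta)\|u\|\le\|u\|_X.
\end{equation}
Letting $\eta\to0$ and then $\delta\to0$, we get the first inequality in~\eqref{eq:frame} by monotone convergence. The second needs a proof only for $f\in L_2(\bR)$, and then it follows from~\eqref{eq:Bernstein} and~\eqref{eq:Wirtinger}.

Now fix $\delta$ and take $\eta=\eta_0$. By~\eqref{eq:local} and~\eqref{eq:weighted-frame},
\[
	f(a)^2=u(a)^2\le\|u\|\,\|u'\|\le\frac{\sqrt{6M+\delta}}{(1-\theta_\delta)^2}\sum_{n\in\bZ}\omega_nw(x_n)^2f(x_n)^2.
\]
In view of~\eqref{eq:w}, we have $\sum_n\omega_nw(x_n)^2\le(1+\eta h)^2\pi/\eta$. Since $a$ is arbitrary, \eqref{eq:sup} follows.
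\end{proof}

Proposition~\ref{pro:Marchenko} allows us to apply the theorem to $q_j-b^2$, with $M=A+b^2$, in the following situation.

\begin{corollary}
Assume that $q_1,q_2\ge-A$ are bounded integrable potentials whose reflection coefficients vanish for $|k|>b$. If $q_1=q_2$ on a sampling sequence with $6(A+b^2)h^2<\pi^2$, then $q_1\equiv q_2$.
\end{corollary}

The numbers $\varkappa_j$ are constant along a multi-soliton solution of the KdV equation, and such a solution is determined by its profile at one instant. The inclusion $B(-\mu^2)\subset\cB_{2\mu^2}$ thus gives the next statement.

\begin{corollary}
Assume that $u_1$ and $u_2$ are multi-soliton solutions of $u_t-6uu_x+u_{xxx}=0$, with arbitrary numbers of solitons and with all $\varkappa_j\le\mu$. If $12\mu^2h^2<\pi^2$, then
\[
	\|u_1(\cdot,t)-u_2(\cdot,t)\|_\infty\le C(\mu,h)\sup_{n\in\bZ}|u_1(x_n,t)-u_2(x_n,t)|,\qquad t\in\bR.
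\]
In particular, the samples taken at one instant determine the solution.
\end{corollary}

\subsection{Finitely many samples}

The weight in~\eqref{eq:Bernstein} is local, so the samples may be sparse where the potentials are small. This parallels the linear theory of variable bandwidth~\cite{GK}.

Let $W\ge0$ be bounded, with $\int(1+|x|)W\,dx<\infty$, and let $y$ solve $-y''=6Wy$ with $y(x)\to1$ as $x\to-\infty$. By Sturm's theory, $y$ has finitely many zeros, and their number is that of the negative eigenvalues of $T_{-6W}$.

\begin{theorem}
A potential $q\in\cB$ with $|q|\le W$ is uniquely determined by its values at the zeros of $y$.
\end{theorem}

\begin{proof}
Let $f$ be the difference of two such potentials, and assume that it vanishes at the zeros of $y$. By Theorem~\ref{thm:Bernstein}(ii), $f\in H^1(\bR)$ and $\int(f'^2-6Wf^2)\,dx\le0$. Off the zeros of $y$ we have
\[
	f'^2-6Wf^2=(f'-fy'/y)^2+(f^2y'/y)'.
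\]
The function $f^2y'/y$ tends to $0$ at the zeros of $y$, because they are simple. It also tends to $0$ at $\pm\infty$, where $|y|$ is positive and concave and hence $y'/y$ is bounded.

It follows that $f$ is a constant multiple of $y$ on each component of the set $\{y\ne0\}$. As $f\in C^1(\bR)$ and the zeros are simple, all these constants coincide. Since $y\notin L_2(\bR)$, they are zero.
\end{proof}

\subsection{Uniqueness from low frequencies}

\begin{theorem}\label{thm:modes}
Assume that $\Omega>\sqrt{6M}$ and that $\phi$ is a Schwartz function with $\widehat\phi=1$ on $[-\Omega,\Omega]$. Then there is $C=C(M,\phi)$ such that
\[
	\|q_1-q_2\|_\infty\le C\|\phi*(q_1-q_2)\|_\infty,\qquad q_1,q_2\in\cB_M.
\]
\end{theorem}

\begin{proof}
Let $f$ and $u$ be as in Theorem~\ref{thm:Bernstein}. Plancherel's theorem gives $\|u\|\le\|\phi*u\|+\|u'\|/\Omega$. We apply~\eqref{eq:commutator} to the kernel $\phi(x-y)$ and use~\eqref{eq:local} to get
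\[
	\bigl(1-\sqrt{6M+\delta}/\Omega-C\eta\bigr)\|u\|\le\|w\|\,\|\phi*f\|_\infty.
\]
Fix $\delta$ and $\eta$ for which the first factor is positive. The claim now follows from $f(a)^2\le\sqrt{6M+\delta}\,\|u\|^2$.
\end{proof}

For finite-gap potentials this gives a cut-off frequency independent of the period.

\begin{corollary}
Assume that $q_1,q_2\ge E-M$ are $l$-periodic potentials and that the spectra of $T_{q_1}$ and $T_{q_2}$ contain $[E,\infty)$. If the Fourier coefficients of $q_1$ and $q_2$ of index $n$ agree whenever $2\pi|n|/l\le\sqrt{6M}$, then $q_1=q_2$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:modes} to $q_j-E\in\cB_M$, choosing $\widehat\phi$ to vanish at all the remaining frequencies $2\pi n/l$.
\end{proof}

\section{Reconstruction from samples}\label{sec:rec}

\subsection{Iterative procedure}

Let $X$ be a sampling sequence satisfying~\eqref{eq:rate}. Fix $\eps>0$ with $6(M+\eps)<\pi^2/h^2$ and set
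\[
	F(p):=\rho_\eps(\cdot;p)-3p^2+6c_1p-3c_2,
\]
so that~\eqref{eq:trace} reads $-q''=F(q)$. By Lemma~\ref{lem:K}(ii), there is $\Lambda=\Lambda(M,\eps)>0$ such that $\|K_{p,q}\|\le\Lambda$ for all potentials $p,q$ bounded by~$M$.

Suppose that the samples $q(x_n)$ of a potential $q\in\cB_M$ are given. We start from $p_0:=0$. Once $p_k$ is known, we solve on every gap the linear boundary value problem
\begin{equation}\label{eq:iteration}
\begin{gathered}
	-v_k''+\Lambda v_k=\Lambda p_k+F(p_k)\quad\text{on }(x_n,x_{n+1}),\\
	v_k(x_n)=q(x_n),\qquad v_k(x_{n+1})=q(x_{n+1}),
\end{gathered}
\end{equation}
and put $p_{k+1}:=\max\{-M,\min\{v_k,0\}\}$.

\begin{theorem}\label{thm:reconstruction}
There are $C>0$ and $\tau\in(0,1)$, independent of $q\in\cB_M$, such that $\|p_k-q\|_\infty\le C\tau^k$ for all $k\ge0$.
\end{theorem}

\begin{proof}
Set $f_k:=p_k-q$ and $e_k:=v_k-q$. As $-M\le q\le0$, we have $|f_{k+1}|\le|e_k|$. The function $e_k$ vanishes on $X$, and by~\eqref{eq:iteration} and Lemma~\ref{lem:K}(i) it satisfies on every gap
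\[
	-e_k''+\Lambda e_k=S_kf_k,\qquad S_k:=\Lambda-K_{p_k,q}+3|p_k+q|+6c_1.
\]
Since $0\le K_{p_k,q}\le\Lambda$, the self-adjoint operator $S_k$ obeys $0\le S_k\le\Lambda+6(M+\eps)$. Hence, by~\eqref{eq:commutator},
\begin{equation}\label{eq:S}
	\|wS_kf_k\|\le\bigl(\Lambda+6(M+\eps)+C\eta\bigr)\|wf_k\|.
\end{equation}

Multiply the equation for $e_k$ by $e_k$ and integrate over a gap $I$. Wirtinger's inequality $\|e_k\|_{L_2(I)}\le(h/\pi)\|e_k'\|_{L_2(I)}$ then yields
\begin{equation}\label{eq:gap}
	\|e_k\|_{L_2(I)}\le\frac{\|S_kf_k\|_{L_2(I)}}{\Lambda+\pi^2/h^2},\qquad
	\sup_I|e_k|\le h^{3/2}\|S_kf_k\|_{L_2(I)}.
\end{equation}
On each gap the weight $w$ varies by a factor of at most $1+\eta h$. Summing over the gaps, we therefore get
\[
	\|wf_{k+1}\|\le\tau\|wf_k\|,\qquad
	\tau:=(1+\eta h)\,\frac{\Lambda+6(M+\eps)+C\eta}{\Lambda+\pi^2/h^2}.
\]
Fix $\eta$ so small that $\tau<1$. Then $\|w_{\eta,a}f_k\|\le M\sqrt{\pi/\eta}\,\tau^k$ for every $a$. On a gap whose closure contains $a$ we have $w\ge(1+\eta h)^{-1}$. Thus~\eqref{eq:S} and the second bound in~\eqref{eq:gap} give $|f_{k+1}(a)|\le C\tau^k$, uniformly in~$a$.
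\end{proof}

\subsection{Aliasing error}

For a real Schwartz potential $p$ with eigenvalues $-\varkappa_j(p)^2$ and reflection coefficient $r$, the Zakharov--Faddeev formula~\cite{ZF} states that
\begin{align*}
	\mathcal E(p)&:=\int_\bR\bigl(\tfrac12p'^2+p^3\bigr)dx+\frac{32}5\sum_j\varkappa_j(p)^5\\
	&\phantom{:}=\frac8\pi\int_\bR k^4\log\frac1{1-|r(k)|^2}\,dk.
\end{align*}
Thus $\mathcal E(p)$ is the energy of the radiation contained in $p$. It controls the error made when $p$ is replaced by a multi-soliton with the same samples.

\begin{proposition}
Assume that $X$ and $\theta<1$ are as in Theorem~\ref{thm:sampling}, that $q\in\cB_M$ is classical, and that a Schwartz potential $p\ge-M$ agrees with $q$ on $X$. Then $(1-\theta^2)\|p'-q'\|^2\le2\mathcal E(p)$.
\end{proposition}

\begin{proof}
Set $f:=p-q$. The function $\lambda\mapsto(-\lambda)_+^{5/2}$ is convex and non-negative, and the eigenfunctions $\psi_j$ of $T_q$ are orthonormal. By Jensen's inequality and the tangent line bound,
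\[
	\sum_j\varkappa_j(p)^5\ge\sum_{j=1}^N\bigl(-\langle T_p\psi_j,\psi_j\rangle\bigr)_+^{5/2}
	\ge\sum_{j=1}^N\bigl(\varkappa_j^5-\tfrac52\varkappa_j^3\langle f,\psi_j^2\rangle\bigr).
\]
Using~\eqref{eq:trace2} and $\mathcal E(q)=0$, we arrive at
\[
	\mathcal E(p)\ge\int_\bR\bigl(\tfrac12f'^2+(2q+p)f^2\bigr)dx\ge\tfrac12\bigl(\|f'\|^2-6M\|f\|^2\bigr).
\]
Finally, $6M\|f\|^2\le\theta^2\|f'\|^2$ by~\eqref{eq:Wirtinger}.
\end{proof}

\section{Comparison with the Nyquist rate}\label{sec:Nyquist}

\subsection{Non-uniqueness on sparse lattices}

Let $\mathbf K(m)$ and $\mathbf E(m)$ be the complete elliptic integrals with parameter $m\in(0,1)$. Given $h>0$, we set $\beta:=\mathbf K(m)/h$ and
\[
	Q_m(x):=\beta^2\bigl(2m\sn^2(\beta x\,|\,m)-1-m\bigr).
\]
This function is $2h$-periodic and even about every point of $h\bZ$. On $[0,h]$ it increases from $-\beta^2(1+m)$ to $-\beta^2(1-m)$. The Lam\'e operator $-d^2/dx^2+2m\sn^2(x\,|\,m)$ has spectrum $[m,1]\cup[1+m,\infty)$, see~\cite{MW}. By Proposition~\ref{pro:Marchenko}, $Q_m-c$ and its translates therefore belong to $\cB$ for every $c\ge0$.

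\begin{proposition}\label{pro:necessity}
If $4Mh^2>\pi^2$, then there are distinct $q_1,q_2\in\cB_M$, arbitrarily close to $-M$ in the uniform norm, that agree on $h\bZ$.
\end{proposition}

\begin{proof}
As $m\to0$, we have $\beta^2\to\pi^2/(4h^2)<M$. Hence $c:=M-\beta^2(1+m)$ is positive for small $m$. The potentials $Q_m(\cdot\pm h/2)-c$ take values in $[-M,-M+2m\beta^2]$, agree on $h\bZ$, and differ at $x=h/2$.
\end{proof}

\subsection{Beurling's theorem near a constant potential}

A set $X\subset\bR$ is \emph{separated} if the distances between its points are bounded below by a positive number. Its lower density is
\[
	D^-(X):=\liminf_{l\to\infty}\ \inf_{a\in\bR}\frac{\#\bigl(X\cap[a,a+l]\bigr)}l.
\]
Beurling's theorem~\cite{Beu} states that if $X$ is separated and $\Omega<\pi D^-(X)$, then $\|g\|_\infty\le C_{X,\Omega}\sup_X|g|$ for all bounded $g$ with spectrum in $[-\Omega,\Omega]$.

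\begin{theorem}\label{thm:Beurling}
Assume that $X$ is separated and $D^-(X)>2\sqrt M/\pi$. Then there are $\delta>0$ and $C>0$ such that
\[
	\|q_1-q_2\|_\infty\le C\sup_X|q_1-q_2|
\]
for all $q_1,q_2\in\cB$ with $\|q_j+M\|_\infty\le\delta$.
\end{theorem}

By Proposition~\ref{pro:necessity}, the number $2\sqrt M/\pi$ cannot be decreased.

\begin{proof}
Choose $\eps$ and $\Omega$ with $2\sqrt{M+\eps}<\Omega<\pi D^-(X)$. We use Lemma~\ref{lem:K} with $\Phi=\Phi_\eps$ and $A=M+1$, and assume that $\delta\le1$. Set
\[
	L:=-\frac{d^2}{dx^2}-6M-6c_1+K_{-M,-M}.
\]
Equation~\eqref{eq:difference} and Lemma~\ref{lem:K}(ii) show that $f:=q_1-q_2$ satisfies $\|Lf\|_\infty\le C\delta\|f\|_\infty$. By Lemma~\ref{lem:K}(iv) and~\eqref{eq:int1}, $L$ is the Fourier multiplier with symbol
\[
	s(\xi)=\frac1{|\xi|}\int\bigl(\xi^2-4M-4c\bigr)_+^{3/2}\chi(c)\,dc.
\]

Take $\phi$ such that $\widehat\phi\in C_0^\infty(-\Omega,\Omega)$ equals $1$ in a neighbourhood of the interval $|\xi|\le2\sqrt{M+\eps}$. On the support of $1-\widehat\phi$, the symbol $s$ is smooth and comparable to $\xi^2$, and $s'(\xi)=O(|\xi|)$. Thus $(1-\widehat\phi)/s$ belongs to $H^1(\bR)$ and is the Fourier transform of some $\zeta\in L_1(\bR)$. Consequently, $f-\phi*f=\zeta*Lf$ and
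\[
	\|f-\phi*f\|_\infty\le C\delta\|f\|_\infty.
\]
Beurling's theorem applied to $\phi*f$ now gives
\[
	\|f\|_\infty\le C_{X,\Omega}\sup_X|f|+(1+C_{X,\Omega})C\delta\|f\|_\infty.
\]
For small $\delta$ the last term is absorbed by the left-hand side.
\end{proof}

\subsection{Failure of the density criterion}

The smallness assumption in Theorem~\ref{thm:Beurling} cannot be dropped.

\begin{proposition}
For every $M>0$ there are distinct $q_1,q_2\in\cB_M$ that agree on a separated periodic set of density greater than $2\sqrt M/\pi$.
\end{proposition}

\begin{proof}
The scaling $q\mapsto t^2q(t\,\cdot)$ preserves $\cB$, so it suffices to find an example for one value of $M$. We take $h=1$. Then
\[
	Q_m''(0)=4m\mathbf K^4,\qquad Q_m''(1)=-4m(1-m)\mathbf K^4.
\]
The standard formula $2m(1-m)\,d\mathbf K/dm=\mathbf E-(1-m)\mathbf K$ gives
\[
	\frac d{dm}\log\bigl(m(1-m)\mathbf K^4\bigr)=\frac{2\mathbf E-\mathbf K}{m(1-m)\mathbf K}.
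\]
The decreasing function $2\mathbf E-\mathbf K$ vanishes at $m_*=0.8261\ldots$, the value that defines Halphen's constant~\cite[Sect.~4.5]{Fin}. There $\mathbf K(m_*)=2.3210\ldots$, so that
\begin{equation}\label{eq:numerics}
	\mathbf K(m_*)\sqrt{1+m_*}<2.322\cdot1.352<\pi.
\end{equation}

For $m>m_*$ the function $D:=Q_m-Q_{m_*}$ thus satisfies $D''(0)>0$ and $D''(1)>0$, while $D'(0)=D'(1)=0$. Hence there is a number $d$ with
\[
	\max\{D(0),D(1)\}<d<\max D.
\]
The function $D-d$ has at least two zeros in $(0,1)$ and, being even, at least four in a period of length $2$. The distinct potentials $q_1:=Q_m-d-|d|$ and $q_2:=Q_{m_*}-|d|$ therefore agree on a separated periodic set of density $2$, and both belong to~$\cB$.

As $m\to m_*$, we have $d\to0$, and $M:=\max_j\|q_j\|_\infty$ tends to $\mathbf K(m_*)^2(1+m_*)$. By~\eqref{eq:numerics}, $2\sqrt M/\pi<2$ for $m$ close to $m_*$.
\end{proof}

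\appendix
\section{Auxiliary results}

\subsection{Proof of Lemma~\ref{lem:K}}

We begin with the Combes--Thomas bound~\cite{CT}. If $\|q\|_\infty\le A$ and the non-real number $z$ stays in a bounded set, then, with constants $C$ and $\nu>0$ depending only on $A$ and that set,
\begin{equation}\label{eq:CT}
	|G_q(x,y;z)|\le C|\myIm z|^{-1}e^{-\nu|\myIm z||x-y|}.
\end{equation}
Indeed, for $\alpha\in(0,1]$ set $\gamma(x):=\min\{\alpha|x-y|,n\}$ and $v:=e^\gamma G_q(\cdot,y;z)$. Testing the equation for $G_q$ with $e^\gamma\overline v$ gives
\[
	\int_\bR\bigl(|v'|^2+(q-z-\gamma'^2)|v|^2+2i\gamma'\myIm(v'\overline v)\bigr)dx=\overline{v(y)}.
\]
The real and imaginary parts yield
\[
	\|v\|_{H^1}^2\le C\|v\|^2+|v(y)|,\qquad|\myIm z|\,\|v\|^2\le\alpha\|v\|_{H^1}^2+|v(y)|.
\]
With $\alpha=\nu|\myIm z|$ and $\nu$ small, we get $\|v\|_\infty\le\|v\|_{H^1}\le C/|\myIm z|$. Letting $n\to\infty$ proves~\eqref{eq:CT}.

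All the spectra involved lie in $[-A,\infty)$, so we may cut $\Phi$ off smoothly to the left of $-A-1$. Let $\widetilde\Phi\in C_0^\infty(\bC)$ be an almost analytic extension of the resulting function that commutes with complex conjugation. Let $d\Theta(z)$ be $\pi^{-1}\overline\partial\widetilde\Phi(z)$ times the area measure. Its density is $O(|\myIm z|^n)$ for every $n$, and the Helffer--Sj\"ostrand formula~\cite{Dav} reads
\begin{equation}\label{eq:HS}
\begin{gathered}
	\int\frac{d\Theta(z)}{\lambda-z}=\Phi(\lambda),\\
	\int\frac{d\Theta(z)}{(\lambda-z)(\lambda'-z)}=\frac{\Phi(\lambda)-\Phi(\lambda')}{\lambda'-\lambda}
\end{gathered}
\end{equation}
for $\lambda,\lambda'\ge-A$, the last quotient being $-\Phi'(\lambda)$ if $\lambda'=\lambda$. In particular, $\rho_\Phi(x;q)=\int G_q(x,x;z)\,d\Theta(z)$ is bounded and continuous. We define the real symmetric kernel
\[
	K_{q_1,q_2}(x,y):=\int G_{q_1}(x,y;z)\,G_{q_2}(x,y;z)\,d\Theta(z).
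\]

Property (i) follows from the resolvent identity
\[
	G_{q_1}(x,y;z)-G_{q_2}(x,y;z)=-\int G_{q_1}(x,t;z)(q_1-q_2)(t)\,G_{q_2}(t,y;z)\,dt.
\]
By~\eqref{eq:CT}, the same identity gives $|G_q-G_p|\le C\|q-p\|_\infty|\myIm z|^{-3}$. Since the exponential in~\eqref{eq:CT} is at most $C|\myIm z|^{-4}(1+|x-y|)^{-4}$, we obtain both bounds in~(ii).

To prove (iii), we write Klein's inequality as a double operator integral, cf.~\cite{BS}. Let $\varphi$ be real, continuous and compactly supported, and set $B:=A+1$. The operator
\[
	Y:=(T_{q_1}+B)^{-1/2}\varphi\,(T_{q_2}+B)^{-1/2}
\]
is Hilbert--Schmidt, because $\int\varphi^2(x)G_{q_2}(x,x;-B)\,dx<\infty$. Left multiplication by $T_{q_1}$ and right multiplication by $T_{q_2}$ are commuting self-adjoint operators in the Hilbert--Schmidt class. Let $\Pi\ge0$ be their joint spectral measure for the vector $Y$; it is finite. Then
\begin{align*}
	\iint\varphi(x)&G_{q_1}(x,y;z)G_{q_2}(x,y;z)\varphi(y)\,dx\,dy\\
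	&=\tr\bigl(\varphi(T_{q_1}-z)^{-1}\varphi(T_{q_2}-z)^{-1}\bigr)
	=\int\frac{(\lambda+B)(\lambda'+B)}{(\lambda-z)(\lambda'-z)}\,d\Pi(\lambda,\lambda').
\end{align*}
The last integrand is $O(|\myIm z|^{-2})$ uniformly in $\lambda$ and $\lambda'$. By Fubini's theorem and~\eqref{eq:HS},
\[
	\langle K\varphi,\varphi\rangle=\int(\lambda+B)(\lambda'+B)\,\frac{\Phi(\lambda)-\Phi(\lambda')}{\lambda'-\lambda}\,d\Pi(\lambda,\lambda')\ge0,
\]
as $\Phi$ is non-increasing on $[-A,\infty)$. The operator $K$ is bounded by (ii), and (iii) follows by density.

Finally, for $q_1=q_2\equiv-M$ the resolvent has symbol $(k^2-M-z)^{-1}$. By the convolution theorem and~\eqref{eq:HS}, the symbol of $K$ is
\[
	\frac1{2\pi}\int_\bR\frac{\Phi(k^2-M)-\Phi((k-\xi)^2-M)}{2\xi(\xi/2-k)}\,dk.
\]
The substitution $k\mapsto\xi-k$ in the second term gives (iv). \qed

\subsection{An elementary integral}

For $c>0$ and $t\in\bC\setminus[-\sqrt c,\sqrt c]$,
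\begin{equation}\label{eq:int1}
	\frac1\pi\int_\bR\frac{(c-k^2)_+^{3/2}}{t-k}\,dk=(t^2-c)^{3/2}-t^3+\tfrac32ct,
\end{equation}
where $(t^2-c)^{3/2}\sim t^3$ at infinity. Indeed, both sides are bounded and analytic off the segment, have the same jump across it, and vanish at infinity. For $t$ on the segment, the principal value of the left-hand side equals $-t^3+\frac32ct$. Letting $t\to\infty$ and setting $t=i\varkappa$ with $\varkappa>0$, we get, respectively,
\begin{equation}\label{eq:int2}
\begin{gathered}
	\frac1{2\pi}\int_\bR(c-k^2)_+^{3/2}dk=\frac{3c^2}{16},\\
	\frac\varkappa\pi\int_\bR\frac{(c-k^2)_+^{3/2}}{k^2+\varkappa^2}\,dk=(c+\varkappa^2)^{3/2}-\varkappa^3-\tfrac32c\varkappa.
\end{gathered}
\end{equation}

\end{document}
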